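\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{asm}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\V}{\mathrm V}
\newcommand{\cL}{\mathcal L}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}

\title{\bf Bernstein-type inequalities for Markov processes via Kac's moment formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of Zhu's Bernstein-type inequality \cite{Zhu}
for Markov processes satisfying a uniform resolvent bound on a Gelfand triple.
The hypotheses are unchanged and the constants are smaller. The moments of an
additive functional at an independent exponential time are controlled by two
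scalar inequalities, which we sum, and convexity then gives the bound at a fixed
time. Neither the Feynman--Kac semigroup nor its resolvent is needed. The
inequality for discrete-time chains follows from the same estimate.
\end{abstract}

\section{Introduction and Main Results}

Consider a Markov process $(X_t)_{t\ge0}$ with Polish state space $E$ and
invariant probability measure $\mu$. We assume that it is conservative and
jointly measurable, and that its transition semigroup $(P_t)_{t\ge0}$ is strongly
continuous on $L^2(\mu)$, with generator $\cL$. The symbols $\Pp^\nu$ and $\E^\nu$
refer to the process with initial law $\nu$. Let $\mu(g):=\int_E g\,\dd\mu$, let
$\|\cdot\|_p$ be the norm of $L^p(\mu)$, and let $L^2_0(\mu)$ be the space of
$g\in L^2(\mu)$ with $\mu(g)=0$. For a bounded mean-zero observable $f$, put
\[
S_t:=\int_0^t f(X_r)\,\dd r .
\]
A Bernstein-type inequality for $S_t$ is an estimate
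\[
\Pp^\mu\big(|S_t|\ge t\delta\big)
\le C\exp\left(-\frac{t\delta^2}{a(f)+b(f)\delta}\right),\qquad t,\delta>0 .
\]

Such estimates are usually obtained from the Feynman--Kac semigroup. Lezaud
\cite{L01} analyzed it by perturbation theory when there is a spectral gap. Wu
\cite{Wu} bounded its norm in terms of the symmetric part of $\cL$, and Gao,
Guillin and Wu \cite{GGW} treated unbounded observables of reversible processes
along these lines. For hypocoercive dynamics, Birrell and Rey-Bellet \cite{BR} and
Monmarch\'e \cite{M} estimated the semigroup in an equivalent Hilbert norm.

Huang and Li \cite{HL} gave a direct argument that requires only the iterated
Poincar\'e inequality: for some $\eta>0$ and all mean-zero $u$ in the domain of
$\cL$,
\begin{equation}\label{eq:IP}
\|\cL u\|_2\ge\eta\|u\|_2 .
\end{equation}
They obtained $a(f)$ of order $\eta^{-1}\|f\|_2\|f\|_\infty$, and raised the
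problem of reaching $\eta^{-1}\|f\|_2^2$. Zhu \cite{Zhu} solved it as a special
case of a general theorem, whose hypothesis concerns the resolvent
\[
R_s:=(s-\cL)^{-1}=\int_0^\infty \e^{-st}P_t\,\dd t,\qquad s>0,
\]
which we regard as an operator on $L^2(\mu)$.

\begin{asm}[Zhu's resolvent bound]\label{AS}
The Banach space $\V$ is continuously and densely embedded in $L^2_0(\mu)$, and
each $g\in L^2_0(\mu)$ is identified with the element $h\mapsto\mu(gh)$ of $\V^*$.
There is $K>0$ such that, for all $s>0$, the restriction of $R_s$ to $L^2_0(\mu)$
extends to an operator $\V^*\to\V$ of norm at most $K$.
\end{asm}

We use the bound only on $L^2_0(\mu)$, where it reads
\begin{equation}\label{eq:R}
R_sg\in\V,\qquad \|R_sg\|_\V\le K\sup_{\|h\|_\V\le1}|\mu(gh)|,
\qquad g\in L^2_0(\mu),\ s>0 .
\end{equation}
As in \cite{Zhu}, the size of $f$ is measured by the finite quantities
\[
\alpha:=\sup_{\|h\|_\V\le1}|\mu(fh)|,\qquad
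\beta:=\sup_{\|v\|_\V\le1,\ \|h\|_\V\le1}|\mu(fvh)|,
\]
and $f$ is assumed to be nonzero in $L^2(\mu)$. Since $\V$ is dense, this means
that $\alpha>0$. We prove the following form of Zhu's theorem.

\begin{thm}\label{main}
Suppose that Assumption~\ref{AS} holds, and let $f:E\to\R$ be bounded and
measurable with $\mu(f)=0$. If $t>0$ and $\theta\in\R$ satisfies
$2K\beta|\theta|<1$, then
\begin{equation}\label{eq:moment}
\E^\mu\big[\e^{\theta S_t}\big]
\le\frac{\e}{2}\exp\left(\frac{2K\alpha^2\theta^2t}{1-2K\beta|\theta|}\right).
\end{equation}
Hence, for all $\delta>0$,
\begin{equation}\label{eq:tail}
\Pp^\mu\big(|S_t|\ge t\delta\big)
\le \e\cdot\exp\left(-\frac{t\delta^2}{4K[2\alpha^2+\beta\delta]}\right).
\end{equation}
If the initial law $\nu$ has a density $\frac{\dd\nu}{\dd\mu}\in L^p(\mu)$, where
$1<p\le\infty$ and $\frac1p+\frac1q=1$, then
\begin{equation}\label{eq:tail2}
\Pp^\nu\big(|S_t|\ge t\delta\big)
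\le \e^{1/q}\left\|\frac{\dd\nu}{\dd\mu}\right\|_p
\exp\left(-\frac{t\delta^2}{4Kq[2\alpha^2+\beta\delta]}\right).
\end{equation}
\end{thm}

\begin{rem}
This contains all three assertions of \cite[Theorem 1.3]{Zhu}. The first is that
$\E^\mu[\e^{\theta S_t}]\le2\e^{8K\alpha^2\theta^2t}$ when $4K\beta|\theta|\le1$.
In that range, the right-hand side of \eqref{eq:moment} is at most
$\frac{\e}{2}\e^{4K\alpha^2\theta^2t}$. The other two are \eqref{eq:tail} and
\eqref{eq:tail2} with the larger prefactors $4$ and $4^{1/q}$, and with
$8K[4\alpha^2+\beta\delta]$ in place of $4K[2\alpha^2+\beta\delta]$.
\end{rem}

From \cite{Zhu}, which contains the only earlier proof known to us, we keep the
plan of bounding the Laplace transform in time of $\E^\mu[\e^{\lambda S_t}]$ and
then using the stationarity of the increments of $S$. Most of the work there goes
into the first step. The operator $s-\cL-\lambda f$, compressed to $L^2_0(\mu)$,
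is inverted by way of $\V$ and $\V^*$, and the full operator is then inverted on
$L^2(\mu)$. A continuation argument in $s$ shows that the inverse preserves
positivity, which allows it to be compared with the Laplace integral of the
Feynman--Kac semigroup. We replace all of this by the two scalar inequalities
\eqref{eq:two} for the moments of $S$ at an exponential time. The only positivity
needed to sum these moments is that of even powers. The second step becomes one
application of convexity, in place of \cite[Lemma 2.1]{Zhu}.

The tools are classical. The moment formula \eqref{eq:Kac} is due to Kac
\cite{Kac}; see Fitzsimmons and Pitman \cite{FP}. We include its short proof.
Summing it to bound an exponential moment is the idea of Khas'minskii's lemma
\cite{Kh} for nonnegative $f$. Coupled recursions for the constant and mean-zero
parts of a function occur in the proofs of Chernoff bounds for Markov chains by
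Healy \cite{He} and by Chung, Lam, Liu and Mitzenmacher \cite{CLLM}, and Rao
\cite{Rao} used even moments to prove a Hoeffding inequality under a spectral gap.
Averaging over a splitting point, as in \eqref{eq:split}, is a standard device for
subadditive functions.

Section~\ref{sec:main} contains the whole proof of Theorem~\ref{main}. In
Section~\ref{sec:IP} we apply it under the iterated Poincar\'e inequality, in
continuous and in discrete time.

\section{Proof of Theorem \ref{main}}\label{sec:main}

The tail bounds follow from \eqref{eq:moment} in the usual way. Put
$D:=4K\alpha^2+2K\beta\delta$ and $\theta:=\delta/D$. Then
$1-2K\beta\theta=4K\alpha^2/D>0$, and \eqref{eq:moment} becomes
$\E^\mu[\e^{\pm\theta S_t}]\le\frac{\e}{2}\e^{\theta t\delta/2}$. Markov's
inequality gives $\Pp^\mu(|S_t|\ge t\delta)\le\e\cdot\e^{-\theta t\delta/2}$, which
is \eqref{eq:tail}. For an event $\Gamma$, H\"older's inequality gives
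$\Pp^\nu(\Gamma)\le\|\frac{\dd\nu}{\dd\mu}\|_p\,\Pp^\mu(\Gamma)^{1/q}$, and
\eqref{eq:tail2} follows.

In turn, \eqref{eq:moment} is a consequence of the following estimate.

\begin{prp}\label{prp}
If $K\beta|\lambda|<1$ and
$s>\kappa:=\dfrac{K\alpha^2\lambda^2}{1-K\beta|\lambda|}$, then
\begin{equation}\label{eq:Laplace}
\int_0^\infty\E^\mu\big[\e^{\lambda S_r-sr}\big]\,\dd r\le\frac1{s-\kappa}.
\end{equation}
\end{prp}

To see this, take $\lambda=2\theta$ and $s=\kappa+2/t$, and set
$Y_r:=\lambda S_r-sr$. By convexity,
\begin{equation}\label{eq:split}
\e^{Y_t/2}\le\tfrac12\big(\e^{Y_r}+\e^{Y_t-Y_r}\big),\qquad 0\le r\le t .
\end{equation}
Under $\Pp^\mu$, the increment $Y_t-Y_r$ has the law of $Y_{t-r}$. Taking
expectations and averaging over $r\in[0,t]$, we get
\[
\E^\mu\big[\e^{Y_t/2}\big]\le\frac1t\int_0^t\E^\mu\big[\e^{Y_r}\big]\,\dd r
\le\frac1{t(s-\kappa)}=\frac12 .
\]
Since $Y_t/2=\theta S_t-\kappa t/2-1$, this is \eqref{eq:moment}.

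We now prove Proposition~\ref{prp}. The case $\lambda=0$ is trivial. Otherwise we
replace $f$ by $\lambda f$, which multiplies $\alpha$ and $\beta$ by $|\lambda|$,
and so we may assume that $\lambda=1$.

\subsection{Moments at an exponential time}

Let $\tau$ be an exponential random variable of rate $s$, independent of $X$.
Define $u_n\in L^2(\mu)$, with mean $m_n$ and mean-zero part $v_n$, by
\[
u_0:=\mathbf 1,\qquad u_{n+1}:=R_s(fu_n),\qquad
m_n:=\mu(u_n),\qquad v_n:=u_n-m_n .
\]
Kac's formula states that
\begin{equation}\label{eq:Kac}
\E^\mu\big[S_\tau^n\big]=n!\,m_n,\qquad n\ge0 .
\end{equation}
Indeed, for $n\ge1$, write $S_\tau^n/n!$ as an integral over
$0<r_1<\dots<r_n<\tau$, and note that $\tau>r_n$ with probability $\e^{-sr_n}$.
With $t_1=r_1$, $t_k=r_k-r_{k-1}$, and $M_f$ denoting multiplication by $f$, the
Markov property gives
\begin{align*}
\frac{\E^\mu[S_\tau^n]}{n!}
&=\int_{0<r_1<\dots<r_n}\e^{-sr_n}\,
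\E^\mu\big[f(X_{r_1})\cdots f(X_{r_n})\big]\,\dd r_1\cdots\dd r_n\\
&=\int_{(0,\infty)^n}\e^{-s(t_1+\dots+t_n)}\,
\mu\big(P_{t_1}M_f\cdots P_{t_n}M_f\mathbf 1\big)\,\dd t_1\cdots\dd t_n\\
&=\mu\big((R_sM_f)^n\mathbf 1\big)=m_n .
\end{align*}
All these integrals converge absolutely because $f$ is bounded.

\subsection{From moments to exponential moments}

We have $\mu(R_sg)=\mu(g)/s$ and $R_s\mathbf 1=\mathbf 1/s$. Together with
$\mu(f)=0$, this gives
\[
m_{n+1}=\frac{\mu(fv_n)}{s},\qquad v_{n+1}=R_s\big(fu_n-\mu(fu_n)\big).
\]
Since $v_0=0$, every $v_n$ lies in $\V$ by \eqref{eq:R}. Each $h\in\V$ has mean
zero, so its pairing with $fu_n-\mu(fu_n)$ equals $m_n\mu(fh)+\mu(fv_nh)$. Thus
\eqref{eq:R} and the definitions of $\alpha$ and $\beta$ yield
\begin{equation}\label{eq:two}
|m_{n+1}|\le\frac{\alpha}{s}\|v_n\|_\V,\qquad
\|v_{n+1}\|_\V\le K\alpha|m_n|+K\beta\|v_n\|_\V .
\end{equation}
Fix $N\ge1$, and consider the finite sums $A:=\sum_{n=0}^N|m_n|$ and
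$B:=\sum_{n=0}^N\|v_n\|_\V$. As $m_0=1$ and $v_0=0$, summing \eqref{eq:two} over
$n<N$ gives
\[
A\le1+\frac{\alpha}{s}B,\qquad B\le K\alpha A+K\beta B .
\]
The second inequality says that $B\le K\alpha A/(1-K\beta)$. The first then gives
$A\le1+\kappa A/s$, that is, $A\le s/(s-\kappa)$. Since $N$ is arbitrary,
\[
\sum_{n\ge0}|m_n|\le\frac{s}{s-\kappa}.
\]
By \eqref{eq:Kac} and monotone convergence,
$\E^\mu[\cosh S_\tau]=\sum_{n\ge0}m_{2n}<\infty$. The partial sums of the series
for $\e^{S_\tau}$ are dominated by $\e^{|S_\tau|}\le2\cosh S_\tau$. Therefore
\[
s\int_0^\infty\E^\mu\big[\e^{S_r-sr}\big]\,\dd r
=\E^\mu\big[\e^{S_\tau}\big]=\sum_{n\ge0}m_n\le\frac{s}{s-\kappa}.
\]
This proves Proposition~\ref{prp}, and with it Theorem~\ref{main}. \qed

\section{Bernstein-type inequalities under the iterated Poincar\'e inequality}
\label{sec:IP}

Assume \eqref{eq:IP}. Since $\cL$ generates a contraction semigroup on $L^2(\mu)$,
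we have $\mu(u\cL u)\le0$ on its domain. For mean-zero $u$ in this domain and
$s>0$, it follows that
\[
\|(s-\cL)u\|_2^2=s^2\|u\|_2^2-2s\,\mu(u\cL u)+\|\cL u\|_2^2\ge\eta^2\|u\|_2^2 .
\]
Hence Assumption~\ref{AS} holds with $\V=L^2_0(\mu)$ and $K=1/\eta$. For this
space $\alpha=\|f\|_2$ and $\beta\le\|f\|_\infty$, so \eqref{eq:tail} takes the
following form.

\begin{cor}\label{cor:cont}
If \eqref{eq:IP} holds and $f$ is bounded and measurable with $\mu(f)=0$, then for
all $t,\delta>0$,
\[
\Pp^\mu\big(|S_t|\ge t\delta\big)
\le\e\cdot\exp\left(-\frac{\eta t\delta^2}{8\|f\|_2^2+4\|f\|_\infty\delta}\right).
\]
\end{cor}

In \cite[Corollary 3.2]{Zhu} the denominator is
$64\|f\|_2^2+16\|f\|_\infty\delta$. The discrete-time bound
\cite[Corollary 3.3]{Zhu} has denominator $160[\|f\|_2^2+\|f\|_\infty\delta]$ and
is proved by a second perturbation argument. Proposition~\ref{prp} covers that
case as well.

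\begin{cor}\label{cor:disc}
Let $(\xi_j)_{j\ge0}$ be a Markov chain on $E$ with invariant probability measure
$\mu$, whose transition operator satisfies $\|(I-P)u\|_2\ge\eta\|u\|_2$ on
$L^2_0(\mu)$ for some $\eta>0$. If $f$ is bounded and measurable with $\mu(f)=0$,
then for all $n\ge1$ and $\delta>0$,
\[
\Pp^\mu\bigg(\Big|\sum_{j=0}^{n-1}f(\xi_j)\Big|\ge n\delta\bigg)
\le2\sqrt{\e}\,
\exp\left(-\frac{\eta n\delta^2}{8\|f\|_2^2+4\|f\|_\infty\delta}\right).
\]
\end{cor}

\begin{proof}
Let $\sigma_0,\sigma_1,\dots$ be independent exponential variables of rate one,
independent of the chain. Let $X$ visit $\xi_0,\xi_1,\dots$ in turn, staying at
$\xi_j$ for time $\sigma_j$. Its generator $P-I$ satisfies \eqref{eq:IP}, so
Proposition~\ref{prp} applies with $\V=L^2_0(\mu)$ and $K=1/\eta$. Given $\theta$
with $2K\beta|\theta|<1$, take $\lambda=2\theta$ and $s=\kappa+1/n$, and set
$Z_k:=\sum_{j<k}(\lambda f(\xi_j)-s)$.

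For every $y\in\R$, Jensen's inequality gives
\[
\E\int_0^{\sigma_0}\e^{yr}\,\dd r=\int_0^\infty\e^{yr}\e^{-r}\,\dd r
=\E\big[\e^{y\sigma_0}\big]\ge\e^y .
\]
Conditionally on the chain, the integral of $\e^{\lambda S_r-sr}$ over the holding
interval with index $k$ therefore has expectation at least $\e^{Z_{k+1}}$. Summing
over $k\ge0$ and using \eqref{eq:Laplace}, we find that
$\sum_{k\ge1}\E^\mu[\e^{Z_k}]\le n$. Now apply \eqref{eq:split} to $Z$, with $t=n$,
and average over $r\in\{0,\dots,n\}$. Since $Z_0=0$,
\[
\E^\mu\big[\e^{Z_n/2}\big]\le\frac1{n+1}\sum_{k=0}^n\E^\mu\big[\e^{Z_k}\big]\le1 .
\]
This is \eqref{eq:moment} for $\sum_{j<n}f(\xi_j)$, with $t=n$ and with $\sqrt{\e}$
in place of $\e/2$. The first paragraph of Section~\ref{sec:main} turns it into the
stated tail bound.
\end{proof}

\end{document}
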